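\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,esint,fullpage,hyperref}

\newtheorem{THM}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{DEF}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\lam}{\lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\n}{\vec n}
\newcommand{\oB}{\overline B}
\newcommand{\per}{\operatorname{Per}}
\newcommand{\Rr}{(\mathrm R_\rho)}
\newcommand{\cC}{\mathcal C}
\newcommand{\cT}{\mathcal T}

\begin{document}

\title{The optimal reflection radius for volume preserving mean curvature flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kim and Kwon constructed a star-shaped viscosity solution of volume preserving mean curvature flow from any set satisfying $\rho$-reflection with $\rho<r_\infty/5$, where $r_\infty$ is the radius of the ball of equal volume. We replace $1/5$ by an explicit constant $\theta_n>2/(3\sqrt3)$, determined by the volume of a cardioid. For $\rho\le\theta_nr_\infty$ the solution is smooth at positive times and converges exponentially to a fixed ball. In every dimension $\theta_n$ is the exact threshold for the preservation of $\rho$-reflection. Moreover $2/(3\sqrt3)$ is the best dimension-free constant for the existence of a global star-shaped solution: above it, there are smooth initial sets in all large dimensions which pinch off.
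\end{abstract}

\maketitle

\section{Introduction}

Fix $n\ge2$ and a bounded open set $\Om_0\subset\R^n$ of volume one. The volume preserving mean curvature flow deforms it with outward normal velocity
\begin{equation}\label{model}
V=-H+\lam(t)\ \hbox{ on }\Gamma_t:=\partial\Om_t,\qquad |\Om_t|=|\Om_0|.
\end{equation}
Here $H$ is the sum of the principal curvatures, positive for balls. For smooth solutions $\lam(t)$ is the average of $H$ over $\Gamma_t$.

A nonconvex set may change its topology under \eqref{model}, and $\lam$ has no obvious pointwise bound. Kim and Kwon \cite{KK} ruled out topological changes by assuming \emph{$\rho$-reflection}, a condition due to Feldman and Kim \cite{FK}. It asks that the set contain $\oB_\rho$, and that each cap cut off by a hyperplane missing $\oB_\rho$ be reflected into the set (Definition~\ref{def:rho}). They obtained solutions as limits, for $\delta\to0$, of the penalized flow
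\begin{equation}\label{modeld}
V=-H+\lam_\delta(t),\qquad \lam_\delta(t):=\frac{1-|\Om^\delta_t|}{\delta},\qquad \Om^\delta_0=\Om_0 .
\end{equation}
Let $r_\infty:=|B_1|^{-1/n}$. By \cite[Theorem 1]{KK}, if $\rho<r_\infty/5$ then \eqref{model} has a global viscosity solution which stays star-shaped and approaches a ball in Hausdorff distance, up to translations. Its boundary is shown there to be Lipschitz, with $\lam\in L^2_{loc}$.

We determine how far the constant $1/5$ can be raised. Set
\begin{equation}\label{theta}
\theta_n:=\frac12\prod_{j=0}^{n-1}\Big(\frac{n-1+j}{n-1+2j}\Big)^{1/n},\qquad \theta_\infty:=\frac{2}{3\sqrt3}=0.384\ldots
\end{equation}
Thus $\theta_2=6^{-1/2}=0.408\ldots$ and $\theta_3=16^{-1/3}=0.396\ldots$. We have $\theta_n>\theta_\infty$ and $\theta_n\to\theta_\infty$ by Lemma~\ref{lem:const}.

\begin{THM}\label{T1}
Suppose that $|\Om_0|=1$ and that
\begin{equation}\label{as}
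\Om_0\hbox{ satisfies $\rho$-reflection for some }\rho\in(0,\theta_nr_\infty].
\end{equation}
Then \eqref{modeld} has a global classical solution $(\Om^\delta_t,\lam_\delta)$ for all small $\delta$. Every sequence $\delta\to0$ has a subsequence along which these converge to a global classical solution $(\Om_t,\lam)$ of \eqref{model}, which is also a viscosity solution, and the following hold.
\begin{itemize}
\item[(a)] For each $T<\infty$ we have $\max_{t\le T}d_H(\Om^\delta_t,\Om_t)\to0$ and $\lam_\delta\rightharpoonup\lam$ in $L^2(0,T)$. For $t>0$ the boundaries converge in $C^\infty$.
\item[(b)] There is $r>0$, independent of $t$ and $\delta$, such that all the sets $\Om_t$ and $\Om^\delta_t$ satisfy $\rho$-reflection and are star-shaped with respect to $B_r$.
\item[(c)] The second fundamental form $A$ of $\Gamma_t$ and the multiplier satisfy $|A|+|\lam(t)|\le C\max\{1,t^{-1/2}\}$.
\item[(d)] There is $x_\infty\in\oB_\rho$ such that the radial functions $u(\cdot,t)$ of $\Om_t$ and $u_\infty$ of $B_{r_\infty}(x_\infty)$ satisfy
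\[
\|u(\cdot,t)-u_\infty\|_{C^k(S^{n-1})}\le C_k\,e^{-(n+1)t/r_\infty^2}\qquad\hbox{for all }k\ge0,\ t\ge1.
\]
\end{itemize}
\end{THM}

The range \eqref{as} is optimal in two senses. First, in each dimension it is exactly the range in which $\rho$-reflection is always preserved.

\begin{THM}\label{T2}
Let $n\ge2$ and $\theta_nr_\infty<\rho<r_\infty$. There is a smooth set $\Om_0$ of volume one satisfying $\rho$-reflection such that, at some positive time, the classical solution of \eqref{model} exists and does not satisfy $\rho'$-reflection (about the origin) for any $\rho'$.
\end{THM}

Second, no dimension-free constant larger than $\theta_\infty$ guarantees even that the set stays connected.

\begin{THM}\label{T3}
Let $\theta>2/(3\sqrt3)$. For all large $n$ there are $T\in(0,1)$ and a smooth set $\Om_0\subset\R^n$ of volume one, satisfying $\rho$-reflection for some $\rho<\theta r_\infty$, with the following property. For every viscosity solution of \eqref{model} defined beyond time $T$, the set $\Om_T$ is disconnected. In particular there is no global star-shaped solution, and the classical solution cannot be continued past $T$.
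\end{THM}

We do not determine the threshold for singularity formation in a fixed dimension $n\ge3$. Our results show that it is at least $\theta_n$ and tends to $\theta_\infty$. We now describe the arguments and their relation to earlier work.

\medskip

{\bf Geometric properties.} Moving planes were applied to curvature flows by Chow and Gulliver \cite{CG}. The reflection of caps is preserved for any forcing $\lam(t)$, so the issue is to keep $\oB_\rho$ inside the set. That a large volume forces an inner ball was used by Kim, Kwon and Po\v z\'ar \cite{KKP} for anisotropic flows. Kwon and Liu \cite[Lemma 3.5, Proposition 3.4]{KL} recently derived the two-point inequality \eqref{twopoint} and deduced a bound which gives the inner ball for $\rho<r_\infty/3$. We use the exact answer: the largest set with the reflection property that omits a point of $\oB_\rho$ is a solid cardioid (Proposition~\ref{prop:vol}). The strong maximum principle then handles the endpoint. Note that \eqref{as} does not make $\Om_0$ nearly spherical. It admits sets arbitrarily close to the cardioid, which has a cusp.

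The question whether \eqref{model} preserves star-shapedness was raised in \cite{KK,KKP}. In the plane, Gao, Zhang and Zhang \cite{GZZ} showed that star-shapedness can be lost, although smooth star-shaped curves evolve for all time. Theorem~\ref{T3} shows that in high dimensions even $\rho$-reflection does not prevent singularities. Its proof rests on the fact that, as $n\to\infty$, volume concentrates at the widest part of a body of revolution. This determines $\int\lam\,dt$, and the flow can then be compared with a first order equation.

\medskip

{\bf Regularity.} The $L^2$ bound on $\lam$ is known in several settings \cite{MSS,KK,LM}. We show that for star-shaped sets it already yields a curvature estimate, uniformly in $\delta$. The test function is of the type introduced by Tso \cite{Tso} and by Ecker and Huisken \cite{EH}; the use of such estimates for \eqref{model} was suggested in \cite{KK}. For $\rho<r_\infty/5$ and small $\delta$ the solution of \eqref{modeld} is unique \cite[Proposition 3.2]{KK}, so Theorem~\ref{T1} shows in particular that the solutions built in \cite{KK} are smooth. We do not discuss uniqueness for \eqref{model} with nonsmooth data.

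\medskip

{\bf Long-time behavior.} Smooth exponential convergence is classical for uniformly convex data \cite{Hui} and for data that are $C^{1,\alpha}$-close to a sphere \cite{ES}. Small Lipschitz perturbations of spheres are treated in \cite{KL} for flat flows with $n\le7$ and, as reported there, by Cabezas-Rivas and Sinestrari \cite{CS} in all dimensions. For $n\le 3$, flat flows approach unions of balls \cite{JN}, and those whose perimeter falls below that of two equal balls are eventually smooth \cite{AJJ}. Once our uniform estimates are available, (d) follows by a standard linearization. The exponent in (d) is the spectral gap of the linearized flow.

\medskip

Section~\ref{sec:pre} contains definitions and the volume inequality. Section~\ref{sec:est} gives the estimates for \eqref{modeld}. Parts (a)--(c) of Theorem~\ref{T1} are proved in Section~\ref{sec:ex}, and part (d) in Section~\ref{sec:large}. Theorems~\ref{T2} and~\ref{T3} are proved in Sections~\ref{sec:loss} and~\ref{sec:pinch}. Two elementary lemmas are proved in the appendices.

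\section{Preliminaries and Notions of Solutions}\label{sec:pre}

\subsection{Notations}
We write $N:=n-1$, $B_s:=B_s(0)$ and $\omega_n:=|B_1|$. The outer unit normal is $\n$, and $x^\top:=x-(x\cdot\n)\n$. A \emph{radial graph} is a set $\{s\xi:\xi\in S^{n-1},\ 0\le s<u(\xi)\}$ with $u$ positive and continuous, and $u$ is its \emph{radial function}. Convergence of radial graphs means convergence of their radial functions. The reflection across $\{x\cdot\nu=s\}$ is denoted by $\Psi_{\nu,s}$.

\begin{DEF}[\cite{FK}]\label{def:rho}
A bounded open set $\Om$ has property $\Rr$ if
\begin{equation}\label{refl}
\Psi_{\nu,s}(\Om\cap\{x\cdot\nu>s\})\subset\Om
\end{equation}
for all $\nu\in S^{n-1}$ and $s>\rho$. It satisfies \emph{$\rho$-reflection} if in addition $\oB_\rho\subset\Om$.
\end{DEF}

The critical position of the moving plane in direction $\nu$ is
\begin{equation}\label{fold}
m_\Om(\nu):=\sup\big\{\tfrac12(x+y)\cdot\nu:\ x\in\Om,\ y\notin\Om,\ x-y\in(0,\infty)\nu\big\}.
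\end{equation}
Indeed \eqref{refl} holds for all $s>s_0$ if and only if $m_\Om(\nu)\le s_0$, and since $\Om$ is open it then holds for $s=s_0$ too. Thus $\Rr$ means $m_\Om\le\rho$, that is,
\begin{equation}\label{twopoint}
|x|^2-|y|^2\le2\rho|x-y|\qquad\hbox{for all }x\in\overline\Om,\ y\notin\Om .
\end{equation}
This inequality passes to uniform limits of radial graphs. If $\Om$ is smooth one may require $y\notin\overline\Om$ in \eqref{fold}, so $m_\Om$ is lower semicontinuous.

\subsection{Classical and viscosity solutions}
A \emph{classical solution} is a family of bounded open sets whose boundaries form a smooth family of embedded hypersurfaces solving the equation for $t>0$, and which attains its initial value. The last condition means that the family is smooth up to $t=0$, or that it consists of radial graphs converging uniformly to $\Om_0$. For smooth data, \eqref{model} and \eqref{modeld} have unique smooth solutions for a short time, depending continuously on the data. This is standard quasilinear parabolic theory; see \cite{ES} for \eqref{model}, while in \eqref{modeld} the nonlocal term is of lower order.

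We use viscosity solutions in the sense of \cite[Definitions 1.1, 2.7, 2.8]{KK}, and recall what that notion provides. We have $\lam\in L^1_{loc}$ and $|\Om_t|=|\Om_0|$. The semicontinuous envelopes $\chi^*,\chi_*$ of $\chi(\cdot,t):=\chi_{\Om_t}-\chi_{\Om_t^c}$ agree at $t=0$ with those of the initial datum. Let $\Lambda(t):=\int_0^t\lam$. If $\Theta$ is $C^1$ and $\Theta\ge\Lambda$ on a time interval, then
\[
\chi^+(x,t):=\max\{\chi^*(y,t):|y-x|\le\Theta(t)-\Lambda(t)\}
\]
is, in the interior of that interval, a viscosity subsolution in the usual sense \cite{CGG} of
\begin{equation}\label{level}
U_t=\Delta U-\frac{D^2U(DU,DU)}{|DU|^2}+\Theta'(t)|DU|.
\end{equation}
If $\Theta\le\Lambda$, then $\chi^-(x,t):=\min\{\chi_*(y,t):|y-x|\le\Lambda(t)-\Theta(t)\}$ is a supersolution. Classical solutions with $\lam\in L^1_{loc}$ are viscosity solutions; see \cite[Remark 2.9]{KK}.

Put $E^\pm_t:=\{\chi^\pm(\cdot,t)=1\}$, so that $E^-_t\subset\Om_t\subset E^+_t$. In space-time, $E^+$ is closed and $E^-$ is relatively open. We need the usual comparison with strict barriers.

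\begin{lem}\label{lem:bar}
Let the solution and $\Theta$ be as above on $[0,T']$, and let $T<T'$. Let $\phi$ be continuous on $\R^n\times[0,T]$ and $C^{2,1}$ near $\{\phi=0\}$. Put
\[
\mathcal L\phi:=\phi_t+\Theta'|D\phi|-\Delta\phi+D^2\phi(e,e),
\]
where $e=D\phi/|D\phi|$ if $D\phi\neq0$, and $e$ ranges over all unit vectors otherwise.
\begin{enumerate}[(i)]
\item If $\mathcal L\phi<0$ on $\{\phi=0\}$, then the inclusion $E^+_t\subset\{\phi(\cdot,t)<0\}$ propagates from $t=0$ to $[0,T]$.
\item If $\mathcal L\phi>0$ on $\{\phi=0\}$ and $\{\phi\le0\}$ is compact, then the same is true of $\{\phi(\cdot,t)\le0\}\subset E^-_t$.
\end{enumerate}
\end{lem}

Where $D\phi\ne0$, the hypothesis in (i) says that $\{\phi<0\}$ moves with $V>-H+\Theta'$.

\begin{proof}
We prove (i); the proof of (ii) is symmetric. Suppose that $E^+\cap\{\phi\ge0\}$ is compact and nonempty. Let $t_1>0$ be its first time, and let $x_1$ maximize $\phi(\cdot,t_1)$ on $E^+_{t_1}$. Locally in $\{t\le t_1\}$, the function $\chi^+$ is touched from above at $(x_1,t_1)$ by $1+t-t_1$ if $\phi(x_1,t_1)>0$, and by $1-\phi$ if $\phi(x_1,t_1)=0$. One-sided tests are admissible, as one sees by adding $(t-t_1)_+^2/\e$, so both cases contradict the subsolution property. Applied to the complements of large shrinking balls far from $\Om_0$, this argument shows that $E^+$ is bounded on $[0,T]$. Hence the compactness assumption always holds.
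\end{proof}

\subsection{Sets with the reflection property}
For $\psi:\R^n\to\R$ let
\[
\Om[\psi]:=\{x:|x|^2<\psi(x)\}.
\]
The next lemma is proved in Appendix~\ref{ap:geo}. Versions of (iii) and (iv) appear in \cite{FK,KL}.

\begin{lem}\label{lem:geo}
Let $0<\rho<a$ and $r:=\sqrt{a^2-\rho^2}$.
\begin{enumerate}[(i)]
\item If $\psi$ is $2\rho$-Lipschitz, then $\Om[\psi]$ has $\Rr$. If moreover $\psi$ is smooth and $\psi\ge\rho^2$, then $\Om[\psi]$ is a smooth radial graph, depending smoothly on any parameters in $\psi$.
\item If $\Om$ has $\Rr$ and contains $B_a$, then it is a radial graph. It is a uniform limit of smooth radial graphs with $\Rr$, which can be chosen either to have volume $|\Om|$ or to contain $\Om$.
\item A set as in (ii) is star-shaped with respect to $B_r$. If it is smooth, then $|x^\top|\le\rho$ and $x\cdot\n\ge r$ on $\partial\Om$.
\item If $\Om$ has $\Rr$, then $|x|\le2\rho+(|\Om|/\omega_n)^{1/n}$ on $\Om$, and the barycenter of $\Om$ lies in $\oB_\rho$.
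\end{enumerate}
\end{lem}

For a bounded measurable function $m$ on $S^{n-1}$ and $y\in\R^n$, define
\[
\Phi(m,y):=\frac{2^n}{n}\int_{S^{n-1}}(m(\nu)-y\cdot\nu)_+^n\,d\nu .
\]

\begin{prop}\label{prop:vol}
If $m_\Om\le m$ and $y\notin\Om$, then $|\Om|\le\Phi(m,y)$. For the constant function $m\equiv\rho$,
\begin{equation}\label{card}
\Phi(\rho,y)\le\Big(\frac{\rho}{\theta_nr_\infty}\Big)^n\quad\hbox{for }|y|\le\rho,\quad\hbox{with equality for }|y|=\rho.
\end{equation}
\end{prop}

\begin{proof}
If $y+s\nu\in\Om$ with $s>0$, then $y\cdot\nu+s/2\le m(\nu)$ by \eqref{fold}. Polar coordinates centered at $y$ give the first claim. The function $\Phi(\rho,\cdot)$ is convex and radial, hence nondecreasing in $|y|$. For $|y|=\rho$ it equals $\omega_n(2\rho)^n\fint_{S^{n-1}}(1-\nu_1)^nd\nu$, which is computed in Lemma~\ref{lem:const}.
\end{proof}

The bound is attained. With $\rho=1$ and $p:=-e_1$, the solid cardioid
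\begin{equation}\label{cardioid}
\cC:=\Om\big[1+2|\cdot-p|\big]=\{p+s\nu:\ \nu\in S^{n-1},\ 0<s<2(1-p\cdot\nu)\}
\end{equation}
has $(\mathrm R_1)$, omits $p$, and has volume $\omega_n\theta_n^{-n}$.

The following fact is well known \cite{CG,KK}. We include a proof because we need it one direction at a time.

\begin{lem}\label{lem:mono}
Let $(\Om_t)_{t_1\le t\le t_2}$ be a smooth solution of $V=-H+\lam(t)$ with $\lam$ continuous. Then $m_{\Om_{t_2}}\le m_{\Om_{t_1}}$.
\end{lem}

\begin{proof}
Fix $\nu$ and $s>m_{\Om_{t_1}}(\nu)$. Let $\Psi=\Psi_{\nu,s}$, $\Pi^+=\{x\cdot\nu>s\}$ and $x\in\Pi^+$. If $B_\sigma(x)\subset\Om_{t_1}$, then $B_\sigma(\Psi x)\subset\Om_{t_1}$. Indeed, the part of $B_\sigma(\Psi x)$ in $\overline{\Pi^+}$ lies in $B_\sigma(x)$, and the rest is covered by \eqref{refl}. The same holds for the complement, with the half-spaces exchanged. Therefore the signed distance $d$ to $\Gamma_{t_1}$, positive inside, satisfies $d\le d\circ\Psi$ in $\Pi^+$.

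Let $U$ solve \eqref{level} with $\Theta'=\lam$ and $U(\cdot,t_1)=\max\{d,-1\}$. Then $U=-1$ outside a large ball, and $\Om_t=\{U(\cdot,t)>0\}$ because level set solutions agree with smooth ones \cite{CGG,Giga}. The function $U\circ\Psi$ solves the same equation and equals $U$ on $\partial\Pi^+$. The comparison principle \cite[Theorem 4.1]{CGG} in a large half-ball gives $U\le U\circ\Psi$ in $\Pi^+$, which implies \eqref{refl} for $\Om_{t_2}$.
\end{proof}

\section{Uniform Estimates of the Curvature and the Lagrange Multiplier}\label{sec:est}

This section shows that an inner ball of radius larger than $\rho$ controls the penalized flow, uniformly in $\delta$ and in time.

\begin{thm}\label{thm:est}
Let $0<\rho<a$, $r=\sqrt{a^2-\rho^2}$ and $0<\delta\le r/(8n)$. Let $(\Om_t,\lam)$ be a smooth solution of \eqref{modeld} on $[0,T)$ such that $\Om_0$ has $\Rr$ and volume one, and $B_a\subset\Om_t$ for all $t$. Then each $\Om_t$ has $\Rr$, its radial function satisfies $\|u(\cdot,t)\|_{C^1}\le C$, and for $0\le s<t<T$
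\begin{gather}
\big||\Om_t|-1\big|\le\sqrt{2n\delta/r},\qquad \int_s^t\lam^2\le C(1+t-s),\label{est1}\\
|A|+|\lam(t)|+|u_t|\le C\max\{1,t^{-1/2}\},\label{est2}\\
\|u(\cdot,t)\|_{C^k}\le C_{k,\e}\quad\hbox{if }t\ge\e>0.\label{est3}
\end{gather}
The constants depend only on $n,\rho,a$ and the indicated parameters. If $T<\infty$, the solution extends smoothly beyond $T$.
\end{thm}

The order of the argument matters. We bound $\lam$ in $L^2$, then the curvature, and only then $\lam$ in $L^\infty$.

\begin{proof}
1. By Lemma~\ref{lem:mono} each $\Om_t$ has $\Rr$, so $q:=x\cdot\n\ge r$ by Lemma~\ref{lem:geo}. Since $\int_{\Gamma_t}q=n|\Om_t|$, we have $\per(\Om_0)\le n/r$. The derivative of $\per(\Om_t)+(1-|\Om_t|)^2/(2\delta)$ is $-\int_{\Gamma_t}V^2$, and thus
\begin{equation}\label{energy}
\per(\Om_t)+\frac{(1-|\Om_t|)^2}{2\delta}+\int_0^t\!\!\int_{\Gamma_s}V^2\,ds\le\frac nr .
\end{equation}
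This gives the first bound in \eqref{est1}, and $\frac12\le|\Om_t|\le\frac32$. By Lemma~\ref{lem:geo}(iv), $\Om_t\subset B_L$ with $L=L(n,\rho)$. Together with $q\ge r$ this bounds $u$ in $C^1$. Minkowski's identity $\int Hq=N\per(\Om_t)$ gives
\[
n|\Om_t|\lam=\int_{\Gamma_t}(V+H)q=\int_{\Gamma_t}Vq+N\per(\Om_t).
\]
Hence $\lam^2\le C(1+\int_{\Gamma_t}V^2)$, and \eqref{energy} completes the proof of \eqref{est1}.

\medskip

2. In the normal parametrization we have $\partial_t\n=\nabla H$ and $\Delta q=H+x\cdot\nabla H-|A|^2q$. Together with the evolution of $|A|^2$ from \cite{Hui}, this gives
\[
(\partial_t-\Delta)q=|A|^2q+\lam-2H,\qquad
(\partial_t-\Delta)|A|^2=-2|\nabla A|^2+2|A|^4-2\lam\operatorname{tr}A^3 .
\]
By Kato's inequality, $(\partial_t-\Delta)|A|\le|A|^3+|\lam||A|^2$ where $A\ne0$. Let
\[
f:=\frac{|A|}{q-r/2},\qquad F(t):=\max_{\Gamma_t}f>0 .
\]
At a spatial maximum of $f$ we have $\nabla\log|A|=\nabla\log(q-r/2)$, so the gradient terms in the equation for $\log f$ cancel. Using $r/2\le q-r/2\le L$ and Young's inequality, we obtain there
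\[
\partial_t\log f\le|\lam||A|-\frac{\frac r2|A|^2+\lam-2H}{q-r/2}\le-\frac r{4L}|A|^2+C(1+\lam^2).
\]
Therefore $F'\le-cF^3+C(1+\lam^2)F$ almost everywhere. Given $t$, let $s=\max\{0,t-1\}$ and $G(t'):=F(t')\exp(-C\int_s^{t'}(1+\lam^2))$. Since $G\le F$ on $[s,t]$, we have $G'\le-cG^3$, and so $G(t)^2\le(2c(t-s))^{-1}$. By \eqref{est1}, $F(t)\le CG(t)$. This proves the bound on $|A|$.

\medskip

3. Differentiating $\lam=(1-|\Om_t|)/\delta$ gives
\[
\lam'=-\frac{\per(\Om_t)}{\delta}\Big(\lam-\fint_{\Gamma_t}H\Big).
\]
It follows that $|\lam(t)|\le\max\{|\lam(s)|,\ \sup_{[s,t]}|\fint H|\}$ for $s\le t$. Let $\mu=\min\{t,1\}$. By \eqref{est1} there is $s\in[t-\mu/2,t]$ with $\lam(s)^2\le C/\mu$. With Step 2 we get $|\lam(t)|\le C\mu^{-1/2}$. As $u_t=Vu/q$, \eqref{est2} follows.

\medskip

4. No derivative of $\lam$ enters the evolution of $\nabla^kA$. On a time interval where $\lam,A,\dots,\nabla^{k-1}A$ are bounded we have, as in \cite{Hui},
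\[
(\partial_t-\Delta)|\nabla^kA|^2\le-2|\nabla^{k+1}A|^2+C_k(1+|\nabla^kA|^2).
\]
Apply the maximum principle to $(t-s)|\nabla^kA|^2+|\nabla^{k-1}A|^2$ for $s\le t\le s+1$, with $s>0$. By induction every $\nabla^kA$ is bounded for $t\ge\e$. Since $q\ge r$, this gives \eqref{est3}. If $T<\infty$, then $u(\cdot,t)$ converges smoothly as $t\to T$, and the flow can be restarted.
\end{proof}

\begin{cor}\label{cor:cpt}
Let $I=[0,T]$ or $[0,\infty)$, and let $\delta_j\to\delta\ge0$. Let $(\Om^j_t,\lam_j)$ be classical solutions of \eqref{modeld} on $I$ with parameters $\delta_j$. Suppose that they have $\Rr$, contain $B_a$, and obey the bounds of Theorem~\ref{thm:est} uniformly. Then, along a subsequence, $\lam_j\rightharpoonup\lam$ in $L^2_{loc}(I)$ and the radial functions converge locally uniformly in $t$, in $C^0(S^{n-1})$ for $t\ge0$ and in every $C^k(S^{n-1})$ for $t>0$. The limit has the same properties. It is a classical solution of \eqref{modeld} if $\delta>0$, and of \eqref{model} if $\delta=0$.
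\end{cor}

\begin{proof}
By \eqref{est2} the radial functions are uniformly $\frac12$-H\"older in time, so the convergence follows from the Arzel\`a--Ascoli theorem and interpolation. The equation $u_t=(\lam-H)u/q$, integrated in time, passes to the limit. If $\delta>0$, then $\lam=(1-|\Om_t|)/\delta$. If $\delta=0$, then $|\Om_t|=1$ by \eqref{est1}, whence $\lam=\fint H$ almost everywhere. In both cases, if $t\mapsto u(\cdot,t)\in C^\infty(S^{n-1})$ is of class $C^l$ for $t>0$, then so is $\lam$, and the equation shows that $u$ is of class $C^{l+1}$. Induction from $l=0$ gives smoothness.
\end{proof}

\section{Approximation of the Flow and Existence}\label{sec:ex}

We now produce the inner ball required by Theorem~\ref{thm:est}. Let $\Om_0$ satisfy \eqref{as}. By Lemma~\ref{lem:geo}(ii) there are $a_0>\rho$ and smooth radial graphs $\Om^k_0\supset B_{a_0}$, with $\Rr$ and volume one, that converge uniformly to $\Om_0$. Let $\Om^{k,\delta}_t$ be the maximal smooth solution of \eqref{modeld} starting from $\Om_0^k$.

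\begin{thm}\label{thm:ball}
There is $a>\rho$ such that, for all large $k$ and small $\delta$, the solution $\Om^{k,\delta}_t$ is global and contains $B_a$ at all times.
\end{thm}

For $\rho<\theta_nr_\infty$ this follows directly from Proposition~\ref{prop:vol} and Theorem~\ref{thm:est}. To include the endpoint we show that the critical planes move strictly inward in almost every direction.

\begin{lem}\label{lem:strict}
Let $(\Om_t)_{0<t\le t_0}$ be a smooth solution of \eqref{model} consisting of radial graphs with $\Rr$. Let $\Om^j$ be smooth radial graphs with $\Rr$ that converge in $C^1$ to $\Om_{t_0}$. Then $\limsup_jm_{\Om^j}(\nu)<\rho$ for all $\nu\in S^{n-1}$, with at most one exception.
\end{lem}

\begin{proof}
1. Suppose that $m_{\Om^j}(\nu)\to\rho$ along a subsequence, and write $\Psi=\Psi_{\nu,\rho}$. Take almost maximizing pairs in \eqref{fold}, and move each point in the direction $\nu$ until it first lies on $\partial\Om^j$. By \eqref{twopoint} we get $x_j,y_j\in\partial\Om^j$ with $x_j-y_j\in(0,\infty)\nu$ and $\frac12(x_j+y_j)\cdot\nu\to\rho$. In the limit we find $y\in\Gamma_{t_0}$ such that
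\begin{equation}\label{touch}
\hbox{either}\quad y\cdot\nu<\rho\ \hbox{ and }\ \Psi y\in\Gamma_{t_0},\qquad\hbox{or}\quad y\cdot\nu=\rho\ \hbox{ and }\ \n(y)\cdot\nu=0 .
\end{equation}

2. We claim that $\Om_{t_0}=\Psi\Om_{t_0}$ near any $y\in\Gamma_{t_0}$ satisfying \eqref{touch}. In $\{x\cdot\nu<\rho\}$ we have $\Psi\Om_t\subset\Om_t$ for all $t\le t_0$, so in both cases $\Gamma_{t_0}$ and $\Psi\Gamma_{t_0}$ have the same outer normal at $y$. Near $(y,t_0)$, write $\Gamma_t$ and $\Psi\Gamma_t$ as graphs over the common tangent plane. The difference $g$ of the two functions solves a linear uniformly parabolic equation with bounded coefficients. In the first case $g\ge0$ and $g$ has an interior zero at time $t_0$, so $g\equiv0$ by the strong maximum principle. In the second case $g$ is odd under $\Psi$, nonnegative on a half-ball, and has zero gradient at $(y,t_0)$. Hopf's boundary lemma again gives $g\equiv0$.

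\medskip

3. The set $S$ of points of $\Gamma_{t_0}$ near which $\Om_{t_0}=\Psi\Om_{t_0}$ is thus nonempty. It is also open and $\Psi$-invariant. If $z\in\overline S$, then $\Psi z\in\Gamma_{t_0}$ and $\n(\Psi z)$ is the mirror image of $\n(z)$. Hence $z$ or $\Psi z$ satisfies \eqref{touch}, and $z\in S$. As $\Gamma_{t_0}$ is connected, $\Om_{t_0}=\Psi\Om_{t_0}$. Its barycenter $b$ then satisfies $b\cdot\nu=\rho$, while $|b|\le\rho$ by Lemma~\ref{lem:geo}(iv). So $\nu=b/\rho$.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{thm:ball}.}
1. Let $a_1=(\rho+a_0)/2$. As long as $B_{a_1}\subset\Om^{k,\delta}_t$ and $t\le1$, \eqref{est2} gives $u\ge a_0-C\sqrt t$. Hence there is $t_0>0$, independent of $k$ and of small $\delta$, such that the solutions exist and contain $B_{a_1}$ on $[0,2t_0]$. Let $m^{k,\delta}$ be the function \eqref{fold} for $\Om^{k,\delta}_{t_0}$.

\medskip

2. We claim that there is $\eta>0$ such that
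\begin{equation}\label{gap}
\Phi(m^{k,\delta},y)\le1-\eta\qquad\hbox{whenever }|y|\le\rho+\eta,\quad\delta\le\eta,\quad k\ge1/\eta.
\end{equation}
Otherwise there are $k_j\to\infty$, $\delta_j\to0$ and $y_j\to y\in\oB_\rho$ with $\liminf_j\Phi(m^{k_j,\delta_j},y_j)\ge1$. By Corollary~\ref{cor:cpt} we may assume that the flows converge on $[0,t_0]$ to a classical solution of \eqref{model}. By Lemma~\ref{lem:strict}, $\overline m:=\limsup_jm^{k_j,\delta_j}<\rho$ almost everywhere. Also $\rho-y\cdot\nu>0$ for almost every $\nu$. The reverse Fatou lemma, \eqref{card} and \eqref{as} give the contradiction
\[
1\le\Phi(\overline m,y)<\Phi(\rho,y)\le1 .
\]

3. Let $t\ge t_0$ be any time at which the solution exists. By Lemma~\ref{lem:mono}, $m_{\Om^{k,\delta}_t}\le m^{k,\delta}$. The energy inequality \eqref{energy} uses the inner ball only at time zero, so $|\Om^{k,\delta}_t|>1-\eta$ when $\delta$ is small. Proposition~\ref{prop:vol} and \eqref{gap} then show that $\oB_{\rho+\eta}\subset\Om^{k,\delta}_t$. Thus the solution always contains $B_a$ with $a=\min\{a_1,\rho+\eta\}$, and it is global by Theorem~\ref{thm:est}.
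\hfill$\Box$

\medskip

\noindent{\bf Proof of Theorem~\ref{T1}(a)--(c).}
By Theorem~\ref{thm:ball}, the flows $\Om^{k,\delta}_t$ obey the bounds of Theorem~\ref{thm:est} on $[0,\infty)$, uniformly in $k$ and $\delta$. Apply Corollary~\ref{cor:cpt} with $\delta$ fixed and $k\to\infty$ to obtain $\Om^\delta_t$. Apply it again along any sequence $\delta\to0$ to obtain $\Om_t$. This gives (a) and (c), and (b) follows from Lemma~\ref{lem:geo}(iii).
\hfill$\Box$

\section{Large-Time Behavior}\label{sec:large}

Let $\Om_t$ be a solution from Section~\ref{sec:ex}, and put $\gamma:=(n+1)/r_\infty^2$. For $z\in\oB_\rho$ let $u_z$ be the radial function of $B_{r_\infty}(z)$. We follow the two quantities
\[
D(t):=\int_{\Gamma_t}V^2,\qquad \e(t):=\min_{z\in\oB_\rho}\|u(\cdot,t)-u_z\|_{C^2}.
\]

\noindent{\bf Proof of Theorem~\ref{T1}(d).}
1. In the normal parametrization,
\begin{equation}\label{Veq}
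\partial_tV=\Delta V+|A|^2V+\lam'(t).
\end{equation}
Since $\int_{\Gamma_t}V=0$, we get
\begin{equation}\label{Deq}
D'=\int_{\Gamma_t}\big(-2|\nabla V|^2+2|A|^2V^2+HV^3\big),\qquad \per(\Om_t)\,\lam'=-\int_{\Gamma_t}\big(|A|^2V+HV^2\big).
\end{equation}
The function $D=-\frac d{dt}\per(\Om_t)$ is integrable on $[1,\infty)$, and its derivative is bounded by \eqref{est3}. So $D(t)\to0$. Every subsequential limit of $\Gamma_t$ is therefore a smooth radial graph of constant mean curvature. By Alexandrov's theorem it is a sphere of radius $r_\infty$, and its center lies in $\oB_\rho$ by Lemma~\ref{lem:geo}(iv). Hence $\e(t)\to0$.

\medskip

2. On a closed hypersurface $\int\n=\int H\n=0$. So $V$ is orthogonal in $L^2(\Gamma_t)$ to the constants and to the components of $\n$. On a sphere of radius $r_\infty$ these functions span the first two eigenspaces of $-\Delta$, and the next eigenvalue is $2n/r_\infty^2$. Under radial projection, the metric and normal of $\Gamma_t$ differ from those of such a sphere by $O(\e(t))$. Thus, for large $t$,
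\[
\int_{\Gamma_t}|\nabla V|^2\ge\Big(\frac{2n}{r_\infty^2}-C\e\Big)D,\qquad |A|^2\le\frac{n-1}{r_\infty^2}+C\e,\qquad|V|\le C\e .
\]
By \eqref{Deq}, $D'\le-(2\gamma-C\e(t))D$, and $D$ decays exponentially. By interpolation with \eqref{est3}, $u_t=Vu/q$ decays exponentially in every $C^k$. Hence $u(\cdot,t)$ converges exponentially to a single function $u_{x_\infty}$.

\medskip

3. In particular $\e(t)$ is integrable, and the differential inequality now gives $D\le Ce^{-2\gamma t}$. By \eqref{Deq}, $|\lam'|\le Ce^{-\gamma t}$. The source term in \eqref{Veq} is constant in space, so interior parabolic estimates yield
\[
\|V(\cdot,t)\|_{C^k}\le C_k\sup_{[t-1,t]}\big(D^{1/2}+|\lam'|\big)\le C_ke^{-\gamma t}\qquad(t\ge2).
\]
Integrating $u_t=Vu/q$ over $[t,\infty)$ finishes the proof.
\hfill$\Box$

\section{Loss of the Reflection Property}\label{sec:loss}

To prove Theorem~\ref{T2} we rescale so that $\rho=1$. The prescribed volume $v$ then satisfies $\omega_n<v<|\cC|$. By Lemma~\ref{lem:geo}(iii), a smooth set satisfies $\rho'$-reflection for no $\rho'$ if
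\begin{equation}\label{fail}
\min_{\partial\Om}|x|<\max_{\partial\Om}|x^\top| .
\end{equation}
We build sets for which both sides equal $1$. Under the flow the left side will decrease at a linear rate, while the right side will be at least $1-O(t^2)$.

\medskip

\noindent{\bf Proof of Theorem~\ref{T2}.}
1. Let $p=-e_1$ and let $\eta>0$ be small. Choose a smooth $h$ with $h=0$ on $[0,5\eta]$, $0\le h'\le1$ and $h(s)\ge s-6\eta$. Let $M$ be a smooth regularized maximum of two variables. That is, its partial derivatives are nonnegative with sum one, $\max\le M\le\max+\eta^2/2$, and $M=\max$ when the arguments differ by at least $\eta^2/2$. For $\alpha\in[0,1]$ set
\[
\psi_\alpha(x):=M\big(1+2\alpha h(|x-p|),\ \eta^2-1+2x\cdot p\big).
\]
This function is smooth, $2$-Lipschitz and at least $1$, so Lemma~\ref{lem:geo}(i) applies. Note that $\Om[\eta^2-1+2x\cdot p]=B_\eta(p)$. As $\eta\to0$ we have $|\Om[\psi_0]|\to\omega_n$ and $|\Om[\psi_1]|\to|\cC|$. Fix $\eta$ such that
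\begin{equation}\label{between}
|\Om[\psi_0]|<v<|\Om[\psi_1]|.
\end{equation}
For every $\alpha$, the boundary of $\Om[\psi_\alpha]$ coincides with $\partial B_\eta(p)$ near $x_0:=p+\eta e_2$. Also $\psi_\alpha=1$ in a fixed neighborhood of the band $Z:=\{|x|=1,\ 3\eta\le|x-p|\le4\eta\}$.

\medskip

2. We arrange that $\fint_{\partial\Om[\psi_\alpha]}H<N$ for all $\alpha$. For $n=2$ this already holds: the average is $2\pi/\per$, and the area exceeds $\pi$. For $n\ge3$ we add many small ring-shaped ridges over $Z$.

Choose $f\in C_c^\infty((0,1))$ with $f\ge0$, $|f'|\le\frac12$ and
\[
J:=\int_0^1(f'-\arctan f')\,s^{N-2}\,ds>0 .
\]
For instance, let $f$ rise to a small height $\sigma$ on an interval of length $3\sigma$ near $s=\frac14$, and then descend with slope $O(\sigma)$. The rise contributes at least $c\sigma$ to $J$, and the descent contributes $O(\sigma^3)$.

Place at least $c\e^{-N}$ disjoint geodesic discs of radius $\e$ in $Z$, with centers $z_i$. Let $w(\xi):=\sum_i\e f(\operatorname{dist}(\xi,z_i)/\e)$. For the radial graph of $e^w$,
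\[
H\,d\mathcal H^N=e^{(N-1)w}\Big(N-\Delta w+\frac{\nabla^2w(\nabla w,\nabla w)}{1+|\nabla w|^2}\Big)d\xi .
\]
On each disc the first two terms contribute $O(\e^N)$, after an integration by parts. The third contributes
\[
\e^{N-1}|S^{N-1}|\Big(\int_0^1(f'-\arctan f')'\,s^{N-1}ds+o(1)\Big)=-\e^{N-1}|S^{N-1}|\big((N-1)J+o(1)\big).
\]
The sum over all discs tends to $-\infty$ as $\e\to0$. The rest of $\partial\Om[\psi_\alpha]$ contributes a bounded amount, uniformly in $\alpha$.

To insert the ridges, add $\zeta(|x|)(e^{2w(x/|x|)}-1)$ to $\psi_\alpha$. Here $\zeta$ is a fixed cutoff, equal to one near $1$ and supported in $[\frac34,\frac54]$, and so narrow that the new term is supported where $\psi_\alpha=1$. The term is nonnegative, and its gradient is at most $\frac43+O(\e)$. Fix $\e$ small and call the new function $\psi_\alpha$ again. It is smooth, $2$-Lipschitz and at least $1$, it satisfies \eqref{between}, and it is unchanged near $x_0$. The boundary of $\Om[\psi_\alpha]$ still contains an open piece of the unit sphere, and now $\fint H<N$.

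\medskip

3. Run \eqref{model} from $\Om[\psi_\alpha]$. On the piece of the unit sphere we have $V=\lam(0)-N<0$, so $\min_{\Gamma_t}|x|\le1-ct$ for small $t$. Near $x_0$ the initial velocity is constant. Hence $\partial_t\n=-\nabla V=0$ and $\partial_t(x^\top)=0$ at $(x_0,0)$. As $x_0^\top=p$, we get $\max_{\Gamma_t}|x^\top|\ge1-Ct^2$. So \eqref{fail} holds for small $t>0$.

By continuous dependence and the compactness of $[0,1]$, for all small $\mu>0$ and all $\alpha\in[0,1]$ the solution starting from $\Om[\psi_\alpha+\mu]$ also satisfies \eqref{fail} at some time. These initial sets contain $\oB_1$, so they satisfy $1$-reflection. By \eqref{between} we can choose $\alpha$ so that the volume is $v$.
\hfill$\Box$

\section{Pinch-off in High Dimensions}\label{sec:pinch}

This section proves Theorem~\ref{T3}. We again take $\rho=1$ and normalize the volume at the end. The initial set is the union of a ball slightly larger than $B_1$, a small ball centered at $p=-e_1$, and a set $K$ that carries almost all of the volume. The room inside the cardioid allows $K$ to avoid $p$. We first show that $K$ determines the multiplier. With that multiplier both balls shrink towards their centers, and they separate before the small one vanishes.

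We use the time variable $\tau:=Nt$. Primes denote $\tau$-derivatives, and $\Om_\tau$, $E^\pm_\tau$, $\Lambda(\tau)$ refer to time $t=\tau/N$. Barriers in Lemma~\ref{lem:bar} are then compared with the law $V=-H/N+\Theta'$. All parameters fixed below are independent of $n$.

\subsection{The initial set}
Fix $R\in(2,3\sqrt3/2)$ with $R\theta>1$, and put $\ell:=1/R$ and $c:=e_1/2$. Write $x=(x_1,x')$. The set $\{x_1=\frac12,\ |x'|=R\}$ lies in $\cC$. Indeed, on it $|x-p|=(R^2+\frac94)^{1/2}<3$, and therefore $|x|^2-1=|x-p|^2-3<2|x-p|$. Consider the solid tori
\[
\cT_s:=\{(x_1-\tfrac12)^2+(|x'|-b)^2<s^2\},\qquad b:=R-s_0,\quad 0<s<b,
\]
where $s_0\in(0,\frac14)$ is so small that $\overline{\cT_{s_0}}\subset\cC$. We have $\cT_s\subset B_{b+s}(c)$. For each $s'\in(0,s)$, $\cT_s$ contains a set $\{|x_1-\frac12|<\eta,\ b<|x'|<b+s'\}$ with $\eta>0$ independent of $n$. Since $(\omega_{n-1}/\omega_n)^{1/n}\to1$, it follows that
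\begin{equation}\label{conc}
\lim_{n\to\infty}(|\cT_s|/\omega_n)^{1/n}=b+s .
\end{equation}

Define the $2$-Lipschitz function
\[
\psi_K(y):=\max\{|x|^2-2|x-y|:\ x\in\overline{\cT_{s_0}}\},\qquad K:=\Om[\psi_K].
\]
By \eqref{cardioid}, $\psi_K(p)<1$, and this number does not depend on $n$. With $d:=\min\{1,(1-\psi_K(p))/8\}$ we have
\begin{equation}\label{K}
\cT_{s_0}\subset K\subset B_R(c),\qquad K\cap B_{2d}(p)=\emptyset .
\end{equation}
For the first inclusion, take $x=(1+\eta)y$ with $\eta$ small and use $|y|>1$. For the second, note that $B_R(c)=\Om[\psi_c]$ with the $1$-Lipschitz function $\psi_c(y)=R^2-|c|^2+2y\cdot c$. Since $|x|^2\le\psi_c(x)$ on $\overline{\cT_{s_0}}$, we get $\psi_K\le\psi_c$. The last assertion follows from $|y|^2-\psi_K(y)\ge1-\psi_K(p)-4|y-p|$.

Fix $0<\sigma<\min\{d/2,1/4\}$. For $\e\ge0$ define four radii by
\begin{equation}\label{radii}
\begin{aligned}
r_1'&=\ell-1/r_1+\e,& r_1(0)&=1+2\e,&\qquad r_2'&=\ell-1/r_2+\e,& r_2(0)&=\sigma+\e,\\
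r_3'&=-\ell-1/r_3-\e,& r_3(0)&=d,& r_4'&=\ell-1/r_4-\e,& r_4(0)&=\sigma-\e .
\end{aligned}
\end{equation}
Suppose first that $\e=0$. Then $r_2=r_4$ and $(r_2^2)'\le-1$, so these two radii vanish at a time $\tau_\sigma\le\sigma^2$. On $[0,\tau_\sigma]$ the radius $r_1$ decreases strictly, $r_1^2\ge1-2\sigma^2>0$, and $r_3^2\ge d^2-3\sigma^2>\sigma^2$. Hence there are $\tau_*<\tau_\sigma$ and $s_*>0$ such that all four radii are positive on $[0,\tau_*]$ and
\begin{equation}\label{sep}
r_2(\tau_*)<s_*<\min\{1-r_1(\tau_*),\ r_3(\tau_*)\}.
\end{equation}
From now on we fix $\e\in(0,\sigma)$ so small that these facts remain true.

The set
\[
G:=K\cup B_{1+\e}\cup B_\sigma(p)=\Om\big[\max\{\psi_K,\ (1+\e)^2,\ \sigma^2-1+2x\cdot p\}\big]
\]
satisfies $1$-reflection and lies in $B_R(c)$. By Lemma~\ref{lem:geo}(ii) there is a smooth set $\Om_0$ satisfying $1$-reflection with
\[
G\subset\Om_0\subset G+B_{1/n}.
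\]
Define $R_n$ by $|\Om_0|=\omega_nR_n^n$. By \eqref{conc} and \eqref{K}, $R_n\to R$.

\subsection{The multiplier and the separation}
Consider any viscosity solution of \eqref{model} that starts from $\Om_0$ and is defined beyond $\tau_*$.

\begin{prop}\label{prop:mult}
There are numbers $\kappa_n\to0$, independent of the solution, such that $|\Lambda(\tau)-\ell\tau|<\kappa_n$ on $[0,\tau_*]$ for all large $n$.
\end{prop}

\begin{proof}
Choose a smooth $\Theta$ with $\Theta(0)=0$ and $|\Theta-\Lambda|<1/n$, and let $E^\pm$ be the sets associated with $\Theta\pm1/n$. Solve
\[
Y'=\Theta'-\frac1Y+\frac1n,\quad Y(0)=R+\frac3n,\qquad
Z'=\Theta'-\frac1Z-\frac3{Ns_0},\quad Z(0)=R-\frac3n .
\]
Let $[0,\tau_1]$ be the largest subinterval of $[0,\tau_*]$ on which $|Y-R|\le s_0/2$ and $|Z-R|\le s_0/2$.

The balls $B_Y(c)$ move with $V>-H/N+\Theta'$, and $E_0^+\subset B_{Y(0)}(c)$. On $\partial\cT_s$, write $|x'|=b+s\zeta$ with $\zeta\in[-1,1]$. Then
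\[
H=\frac1s+(N-1)\frac{\zeta}{b+s\zeta}\le\frac1s+\frac N{b+s}.
\]
So the tori $\cT_{Z-b}$ move with $V<-H/N+\Theta'$ on $[0,\tau_1]$, and the closure of the initial one lies in $E^-_0$. Lemma~\ref{lem:bar} gives
\[
\cT_{Z(\tau)-b}\subset\Om_\tau\subset B_{Y(\tau)}(c)\qquad\hbox{on }[0,\tau_1].
\]
Since $|\Om_\tau|=\omega_nR_n^n$, we get $Y\ge R_n=R-o(1)$. By \eqref{conc} and the monotonicity of $\cT_s$ in $s$, also $Z\le R+o(1)$ uniformly. On the other hand
\[
(Y-Z)'=\frac{Y-Z}{YZ}+O(1/n),
\]
so $Y-Z=O(1/n)$. Thus $Y$ and $Z$ both equal $R+o(1)$ uniformly on $[0,\tau_1]$, which forces $\tau_1=\tau_*$ for large $n$. Finally,
\[
\Theta(\tau)=Y(\tau)-Y(0)+\int_0^\tau\Big(\frac1Y-\frac1n\Big)=\ell\tau+o(1).\qedhere
\]
\end{proof}

\noindent{\bf Proof of Theorem~\ref{T3}.}
1. By Proposition~\ref{prop:mult} we may now let $E^\pm$ be the sets associated with $\Theta=\ell\tau\pm\kappa_n$, on an interval slightly longer than $[0,\tau_*]$. The balls $B_{r_4}(p)$ move with $V<-H/N+\ell$, and $\oB_{r_4(0)}(p)\subset E_0^-$ for large $n$. By Lemma~\ref{lem:bar}(ii),
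\begin{equation}\label{pin}
p\in\Om_{\tau_*}.
\end{equation}

2. For the outer barrier we use a smoothed minimum of three functions:
\[
\phi_1:=|x|-r_1,\quad\phi_2:=|x-p|-r_2,\quad\phi_3:=r_3-|x-p|,\qquad\phi:=-\beta\log\sum_{i=1}^3e^{-\phi_i/\beta}.
\]
Then $\min_i\phi_i-\beta\log3\le\phi\le\min_i\phi_i$. By \eqref{K}, $\phi(\cdot,0)\le-\e$ on $G$. As $\phi$ is $1$-Lipschitz in $x$, we have $\phi(\cdot,0)<0$ on $E^+_0$ for large $n$.

Consider a point of $\{\phi=0\}$ with $\tau\le\tau_*$. There every $\phi_i\ge0$, and the weights $w_i:=e^{-\phi_i/\beta}$ have sum one. In particular $|x|\ge r_1$ and $|x-p|\ge r_2$. So the $\phi_i$ are smooth near the point, and $D^2\phi_i\le CI$ with $C$ independent of $n$ and $\beta$. We have
\[
D\phi=\sum_iw_iD\phi_i,\qquad D^2\phi=\sum_iw_iD^2\phi_i-\frac1\beta\Big(\sum_iw_iD\phi_i\otimes D\phi_i-D\phi\otimes D\phi\Big).
\]
The matrix in parentheses is nonnegative with trace at most one, and $|D\phi|\le1$. Hence, for every unit vector $e$,
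\begin{equation}\label{soft}
\phi_\tau+\ell|D\phi|-\frac{\Delta\phi-D^2\phi(e,e)}N\le\sum_iw_i\Big(\partial_\tau\phi_i+\ell-\frac{\Delta\phi_i}N\Big)+\frac{C+1/\beta}N .
\end{equation}
By \eqref{radii}, the three expressions in parentheses are
\[
\frac1{r_1}-\frac1{|x|}-\e,\qquad\frac1{r_2}-\frac1{|x-p|}-\e,\qquad\frac1{|x-p|}-\frac1{r_3}-\e .
\]
The $i$th one is at most $C\phi_i-\e$. Since $w_i\phi_i=\phi_ie^{-\phi_i/\beta}\le\beta$, the right side of \eqref{soft} is at most
\[
-\e+3C\beta+(C+1/\beta)/N .
\]
Fix $\beta$ so small that $3C\beta<\e/2$ and that $\phi(\cdot,\tau_*)>0$ on $\partial B_{s_*}(p)$. The latter is possible, independently of $n$, by \eqref{sep}. For large $n$ the left side of \eqref{soft} is then negative, and Lemma~\ref{lem:bar}(i) gives
\begin{equation}\label{pout}
\Om_{\tau_*}\cap\partial B_{s_*}(p)=\emptyset .
\end{equation}

3. As $R_n>1>s_*$, the set $\Om_{\tau_*}$ has too much volume to lie in $B_{s_*}(p)$. By \eqref{pin} and \eqref{pout} it is disconnected.

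Finally, dilate space by the factor $r_\infty/R_n$ and time by its square. The volume becomes one, and the reflection radius becomes $r_\infty/R_n$, which is less than $\theta r_\infty$ for large $n$. The time $\tau_*/N$ becomes $T=\tau_*r_\infty^2/(NR_n^2)$. Since $B_1$ contains a cube of side $2/\sqrt n$, we have $r_\infty^2\le n/4$, and so $T<1$. A classical solution is a viscosity solution and stays connected, so it cannot exist beyond $T$.
\hfill$\Box$

\appendix

\section{The Volume of the Cardioid}

\begin{lem}\label{lem:const}
We have $2^n\fint_{S^{n-1}}(1-\nu_1)^n\,d\nu=\theta_n^{-n}$. Moreover $\theta_n>\theta_\infty$ for all $n\ge2$, and $\theta_n\to\theta_\infty$.
\end{lem}

\begin{proof}
For $\nu$ uniform on $S^{n-1}$, the variable $(1-\nu_1)/2$ has the Beta distribution with both parameters equal to $N/2$. Its $n$th moment is $\prod_{j=0}^{n-1}(N/2+j)/(N+j)$, which gives the identity. By \eqref{theta},
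\[
-\log\theta_n=\frac1n\sum_{j=0}^Ng(j/N),\qquad g(s):=\log\frac{2(1+2s)}{1+s},\qquad\int_0^1g=\log\frac{3\sqrt3}2 .
\]
The limit follows by Riemann sums. The function $g$ is strictly concave, so the trapezoid rule, with $N$ intervals and with one interval, gives
\[
\sum_{j=0}^Ng(j/N)-\frac{g(0)+g(1)}2<N\int_0^1g,\qquad\frac{g(0)+g(1)}2<\int_0^1g .
\]
Adding these inequalities yields $\theta_n>\theta_\infty$.
\end{proof}

\section{Geometric Properties}\label{ap:geo}

\noindent{\bf Proof of Lemma~\ref{lem:geo}.}
(i) The set $\Om[\psi]$ is bounded and open. If $x\in\Om[\psi]$ and $y\notin\Om[\psi]$, then $|x|^2-|y|^2<\psi(x)-\psi(y)\le2\rho|x-y|$, which gives \eqref{twopoint}. Now suppose $\psi\ge\rho^2$. The function $s\mapsto s^2-\psi(s\xi)$ is negative on $[0,\rho)$, and its derivative is at least $2(s-\rho)$. So it has exactly one zero $u(\xi)\ge\rho$, which depends continuously on $\xi$. If $\psi$ is smooth, the derivative at this zero is positive. This is clear if $u(\xi)>\rho$. If $u(\xi)=\rho$, then $\psi$ attains its minimum at $\rho\xi$, so $D\psi=0$ there. The implicit function theorem applies.

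\medskip

(ii) Define the $2\rho$-Lipschitz function
\[
\psi(y):=\max\Big\{a^2,\ \sup_{x\in\Om}\big(|x|^2-2\rho|x-y|\big)\Big\}.
\]
By \eqref{twopoint}, $\Om[\psi]\subset\Om$. If $y\in\Om$ and $|y|\ge a$, the choice $x=(1+\eta)y$ with $\eta$ small shows that $\psi(y)>|y|^2$. Thus $\Om=\Om[\psi]$, which is a radial graph by the proof of (i). Let $\psi_k$ be mollifications of $\psi$, and $\eta_k:=\|\psi_k-\psi\|_\infty\to0$. For $|\mu|\le\eta_k$ and large $k$, the sets $\Om[\psi_k+\mu]$ are smooth radial graphs with $\Rr$. They converge uniformly to $\Om$, by the lower bound $2(s-\rho)$ above. The set with $\mu=\eta_k$ contains $\Om$, and the one with $\mu=-\eta_k$ is contained in $\Om$. Some intermediate $\mu$ gives volume $|\Om|$.

\medskip

(iii) Let $\Om$ be smooth. By \eqref{twopoint}, $|x|^2/2$ is $\rho$-Lipschitz on $\partial\Om$, so $|x^\top|\le\rho$. A radial graph has $x\cdot\n\ge0$, and therefore $x\cdot\n\ge(|x|^2-\rho^2)^{1/2}\ge r$. Thus $(x-y)\cdot\n>0$ on $\partial\Om$ for every $y\in B_r$, so $\Om$ is star-shaped with respect to $B_r$. The general case follows by approximation from (ii).

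\medskip

(iv) If $x\in\Om$ and $|y|<|x|-2\rho$, then $|x|^2-|y|^2>2\rho(|x|+|y|)\ge2\rho|x-y|$, so $y\in\Om$. Comparing volumes gives the bound on $|x|$. By \eqref{refl}, $\int_\Om(x\cdot\nu-\rho)\,dx\le0$ for every $\nu$, so the barycenter lies in $\oB_\rho$.
\hfill$\Box$

\begin{thebibliography}{MSS16}

\bibitem[AJJ26]{AJJ} V.~Arya, S.~Jeon and V.~Julin, \emph{Eventual regularity of the volume-preserving mean curvature flow in three and two dimensions}, arXiv:2603.24091.

\bibitem[CS]{CS} E.~Cabezas-Rivas and C.~Sinestrari, \emph{Geometric $C^1$-stability of geodesic spheres under volume-preserving mean curvature flow}, preprint.

\bibitem[CGG91]{CGG} Y.-G.~Chen, Y.~Giga and S.~Goto, \emph{Uniqueness and existence of viscosity solutions of generalized mean curvature flow equations}, J. Differential Geom. 33 (1991), 749--786.

\bibitem[CG01]{CG} B.~Chow and R.~Gulliver, \emph{Aleksandrov reflection and geometric evolution of hypersurfaces}, Comm. Anal. Geom. 9 (2001), 261--280.

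\bibitem[EH91]{EH} K.~Ecker and G.~Huisken, \emph{Interior estimates for hypersurfaces moving by mean curvature}, Invent. Math. 105 (1991), 547--569.

\bibitem[ES98]{ES} J.~Escher and G.~Simonett, \emph{The volume preserving mean curvature flow near spheres}, Proc. Amer. Math. Soc. 126 (1998), 2789--2796.

\bibitem[FK14]{FK} W.~M.~Feldman and I.~C.~Kim, \emph{Dynamic stability of equilibrium capillary drops}, Arch. Ration. Mech. Anal. 211 (2014), 819--878.

\bibitem[GZZ]{GZZ} L.~Gao, S.~Zhang and Y.~Zhang, \emph{Star-shaped curves under Gage's area-preserving flow and the CSF}, preprint.

\bibitem[Gig06]{Giga} Y.~Giga, \emph{Surface Evolution Equations: A Level Set Approach}, Birkh\"auser, 2006.

\bibitem[Hui87]{Hui} G.~Huisken, \emph{The volume preserving mean curvature flow}, J. Reine Angew. Math. 382 (1987), 35--48.

\bibitem[JN20]{JN} V.~Julin and J.~Niinikoski, \emph{Quantitative Alexandrov theorem and asymptotic behavior of the volume preserving mean curvature flow}, arXiv:2005.13800.

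\bibitem[KK18]{KK} I.~Kim and D.~Kwon, \emph{Volume preserving mean curvature flow for star-shaped sets}, arXiv:1808.04922.

\bibitem[KKP20]{KKP} I.~Kim, D.~Kwon and N.~Po\v z\'ar, \emph{On volume-preserving crystalline mean curvature flow}, arXiv:2012.13839.

\bibitem[KL26]{KL} D.~Kwon and H.~Liu, \emph{Symmetry, separation, and stability for the volume-preserving mean curvature flow}, arXiv:2612.25398.

\bibitem[LM22]{LM} B.~Lambert and E.~M\"ader-Baumdicker, \emph{Nonlocal estimates for the volume preserving mean curvature flow and applications}, arXiv:2207.01123.

\bibitem[MSS16]{MSS} L.~Mugnai, C.~Seis and E.~Spadaro, \emph{Global solutions to the volume-preserving mean-curvature flow}, Calc. Var. Partial Differential Equations 55 (2016), Art.~18.

\bibitem[Tso85]{Tso} K.~Tso, \emph{Deforming a hypersurface by its Gauss--Kronecker curvature}, Comm. Pure Appl. Math. 38 (1985), 867--882.

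\end{thebibliography}

\end{document}
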